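\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}:}{\vskip 5mm}

\newcommand{\CC}{{\bf C}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\FF}{{\bf F}}
\newcommand{\cd}{\mathrm{cdim}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{center}
{\bf\Large Canonical dimension of Galois cohomology classes}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a lower bound for the canonical $p$-dimension of a sum of monomial symbols in the Galois cohomology of $\CC(t_1,\dots,t_r)$, for every prime $p$ and every degree $n\ge 3$. The bound is then used to decide when a quadratic form in a power of the fundamental ideal can be divided by a Pfister form inside the filtration. An anisotropic form in $I^{s+j}$ which is divisible by an $s$-fold Pfister form $\pi$ is known to be Witt equivalent to $\pi\otimes q$ with $q\in I^j$. For $j\le 2$ one can replace Witt equivalence by isometry. We show that this is impossible in general for every $s\ge 1$ and every $j\ge 3$. There is a counterexample in $I^4$ of dimension at most $36$.
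\end{abstract}

{\em\small MSC2020 11E81, 12G05, 14F42, 55P20}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper is about the number of parameters needed to split a Galois cohomology class which is not a symbol. Its main result on Galois cohomology is Theorem \ref{main}, which bounds this number from below. Its main result on quadratic forms is Theorem \ref{division}, which answers the following question.

Let $W(F)$ be the Witt ring of a field $F$ and $I^n(F)$ the $n$-th power of its fundamental ideal. Let $\pi$ be an $s$-fold Pfister form. An anisotropic form $\varphi$ whose class lies in $\pi W(F)$ is isometric to $\pi\otimes q$ for some $q$ (see \cite{EKM}). The results of Orlov, Vishik and Voevodsky \cite{OVV} imply that
$$\pi W(F)\cap I^{s+j}(F)=\pi I^j(F)$$
(see also \cite{AE}). Can one have both conclusions at once? That is, if $\varphi\in I^{s+j}(F)$ is anisotropic and divisible by $\pi$, is there a form $q\in I^j(F)$ with $\varphi\cong\pi\otimes q$? For $j\le 2$ an elementary argument shows that there is. We know of no earlier answer for $j\ge 3$. Theorem \ref{division} says that the answer is negative for all $s\ge 1$ and $j\ge 3$. In our examples the dimension of $q$ has to exceed $2^{-s}\dim\varphi$ by at least $2^{j-2}s$.

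The counterexamples come from a count of parameters. A positive answer would give an economical way to split certain cohomology classes, and we show that there is no such way. The relevant invariant of a class $\alpha\in H^n(k,\zz/p)$ is its canonical $p$-dimension $\cd_p(\alpha)$ (Definition \ref{cddef}; see \cite{BR}, \cite{KM}). It is a lower bound for the dimension of every $p$-generic splitting variety of $\alpha$. For a Brauer class of index $p^m$ it equals $p^m-1$ by a theorem of Karpenko \cite{Kar}. For a non-zero symbol of degree $n$ it equals $p^{n-1}-1$ by a theorem of Karpenko and Merkurjev \cite{KM}. When $\alpha$ is generically split by an orthogonal Grassmannian one can use Vishik's $J$-invariant \cite{Vis}. All these computations start from a known generic splitting variety. Our method does not need one.

We work over $k=\CC(t_1,\dots,t_r)$ with linear combinations of products of the Kummer classes $(t_i)$. The essential dimension of such classes, which is a different invariant, was studied by Ofek and Reichstein \cite{OR}. Two cases of Theorem \ref{main} are
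\begin{equation}\label{intro1}
\cd_p\big((x_1,\dots,x_n)-(y_1,\dots,y_n)\big)\ \ge\ (n-1)(p^n-1),
\end{equation}
\begin{equation}\label{intro2}
\cd_p\Big((a_1,\dots,a_s)\cup\sum_{i=1}^m(x_i,y_i)\Big)\ \ge\ p^s(p^m-1)+m(p^s-1),
\end{equation}
where the letters are independent variables. For $p=2$ the first bound is an equality. The application depends on the factor $p^s$ in the second one, which is lost if one passes to residues and applies Karpenko's theorem.

In the first part of the paper (Section \ref{sec1}) we translate an upper bound for $\cd_p(\alpha)$ into topology. The class $\alpha$ comes from a class $a\in H^n(BG)$ with $G=(\zz/p)^r$. The homotopy fiber $F(a)$ of $a$ is a fibration over $BG$ with fiber $K=K(\zz/p,n-1)$. We map large finite skeleta of $F(a)$ into smooth varieties which split $\alpha$ and compare these varieties with a splitting variety of small dimension. The result is Theorem \ref{relation}, a family of relations in $H^*(K)$. The cycles used for the comparison are built in the same way as Voevodsky's class $\mu$ \cite{V3} and Rost's basic correspondence \cite{Ros}. We need the motivic Milnor operations \cite{V1} and their compatibility with topological realization \cite{V2}. The idea of moving a topological obstruction to an algebraic variety goes back to Atiyah and Hirzebruch \cite{AH}, and Antieau and Williams \cite{AW} used it for Brauer classes.

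In the second part (Section \ref{sec2}) we show that one of these relations cannot hold. We restrict it to a subgroup of $G$ on which $a$ vanishes and sum it over an orbit of the monodromy action on the null-homotopies of $a$. The class we test is a product of $(p-1)$-st powers of primitive classes, by analogy with the theory of the $J$-invariant.

The third part (Section \ref{sec3}) contains the main theorem and its applications.

Apart from Proposition \ref{sharp}, our results on canonical dimension are lower bounds. We do not decide whether $\cd_p(\alpha)$ is finite for a general $\alpha$. For this question, and for the related question of the boundedness of Pfister numbers in $I^n$ with $n\ge 4$, see \cite{BRV}, \cite{Kra} and \cite{HOR}. None of our results depends on the answer.

\section{Splitting fields and Eilenberg-MacLane fibrations}\label{sec1}

\subsection{Main definitions}

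We fix a prime $p$ and an integer $n\ge 3$. Unless the contrary is stated, fields contain $\CC$. We identify $\mu_p$ with $\zz/p$. All cohomology has coefficients in $\zz/p$, and $\Ch$ denotes Chow groups modulo $p$. Since $-1$ is a $p$-th power, one has $x\cup x=0$ for every field $F$ and every $x\in H^1(F)$.

\begin{definition}\label{cddef}
Let $\alpha\in H^n(k)$. The canonical $p$-dimension $\cd_p(\alpha)$ is the least $d\le\infty$ with the following property. For every field $F\supset k$ with $\alpha_F=0$ there are a finite extension $F'/F$ of degree prime to $p$ and a field $k\subset F_0\subset F'$ such that $\alpha_{F_0}=0$ and $\mathrm{trdeg}_kF_0\le d$.
\end{definition}

\begin{lemma}\label{basechange}
For any extension $k'/k$ one has $\cd_p(\alpha_{k'})\le\cd_p(\alpha)$.
\end{lemma}
\begin{proof}
If $F$ contains $k'$, replace $F_0$ by its compositum with $k'$ in $F'$.
\end{proof}

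For $G=(\zz/p)^r$ set $k_G=\CC(t_1,\dots,t_r)$ and $\tilde k_G=\CC(t_1^{1/p},\dots,t_r^{1/p})$. The extension $\tilde k_G/k_G$ is Galois with group $G$, so it defines a ring homomorphism $H^*(BG)\to H^*(k_G)$. This homomorphism takes the standard basis of $G^*=H^1(BG)$ to the Kummer classes $(t_i)$.

For $a\in H^n(BG)$ let $F(a)$ be the homotopy fiber of $a:BG\to K(\zz/p,n)$. There is a principal fibration
$$K\to F(a)\to BG,\qquad K=K(\zz/p,n-1),$$
and we identify $K$ with the $G$-cover of $F(a)$. Let $\iota\in H^{n-1}(K)$ be the fundamental class. For $f\in H^*(K)$ and a class $x$ of degree $n-1$ on some space, $f(x)$ denotes the pull-back of $f$ along the map which classifies $x$.

The letter $I$ always denotes a set $\{i_1<\dots<i_{n-1}\}$ of $n-1$ non-negative integers, except in the notation $I^j(F)$. We set
$$b(I)=\sum_{i\in I}p^i,\qquad Q_I=Q_{i_1}\cdots Q_{i_{n-1}},$$
where $Q_i$ are the Milnor operations. The number $b(I)$ determines $I$, and $Q_I\iota$ has degree $2b(I)$. Let $Z_I$ be a variable of weight $b(I)$. For a polynomial $P$ over $\FF_p$ in these variables we write $P(Q\iota)$ for the result of the substitution $Z_I=Q_I\iota$.

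\begin{definition}
Let $c\in H^{2j}(F(a))$. For $p=2$ we say that $c$ is of Chern type if, for every finite elementary abelian $2$-group $A$ and every map $BA\to F(a)$, the pull-back of $c$ is a square in the polynomial ring $H^*(BA)$. For odd $p$ every class of even degree is said to be of Chern type.
\end{definition}

\subsection{Approximation by smooth varieties}

\begin{lemma}\label{approx}
Let $Z$ be a finite connected simplicial complex and $f:Z\to F(a)$ a map. There are a smooth connected affine variety $U$ over $\CC$ and maps $Z\to U(\CC)\to F(a)$ whose composition is homotopic to $f$.
\end{lemma}
\begin{proof}
Realize $Z$ as a subcomplex of the standard simplex in ${\bf R}^M$. Let $Z'\subset{\bf A}^M$ be the union of the affine spans of its simplices. These spans are contractible and intersect in the same way as the simplices, so $Z\to Z'(\CC)$ is a homotopy equivalence.

By Gabber's theorem \cite{Gab}, the two members of a henselian pair have the same etale cohomology with torsion coefficients. Apply this to the henselization of ${\bf A}^M$ along $Z'$. Together with the comparison of etale and singular cohomology it gives
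\begin{equation}\label{gabber}
\mathrm{colim}_U\,H^*(U(\CC))\cong H^*(Z),
\end{equation}
where $U$ runs through the connected affine etale neighborhoods of $Z'$ in ${\bf A}^M$. These are smooth.

By (\ref{gabber}) in degree $1$, the map $Z\to BG$ extends up to homotopy to some $U(\CC)$. After a homotopy of $f$ we may assume that the extension is strict. By (\ref{gabber}) in degree $n$, we may assume that $a$ vanishes on $U(\CC)$. Choose a lift $U(\CC)\to F(a)$. Its restriction to $Z$ differs from $f$ by a class in $H^{n-1}(Z)$. By (\ref{gabber}) in degree $n-1$, we may assume that this class extends to $U(\CC)$, and we use the extension to correct the lift.
\end{proof}

\subsection{Cycles on the product of two splitting varieties}

We recall three facts about motivic cohomology in characteristic zero.
\begin{enumerate}
\item For smooth $X$ one has $H^{2b,b}(X)=\Ch^b(X)$ and $H^{2b+1,b}(X)=0$.
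\item Let $\epsilon$ be the projection from the etale site to the Nisnevich site. Then $\zz/p(q)\cong\tau_{\le q}R\epsilon_*\mu_p^{\otimes q}$ (see \cite{V3}). In particular $H^{q,q}(X)=H^q_{et}(X)$ for smooth $X$.
\item There are stable operations $Q_i$ of bidegree $(2p^i-1,p^i-1)$ on the motivic cohomology of pointed simplicial sheaves, compatible with extension of the base field \cite{V1}. Over $\CC$ the topological realization takes them to the usual Milnor operations \cite[Sections 3.3, 3.4]{V2}.
\end{enumerate}
For a morphism $X\to B$ we write $H^*(B,X)$ for the reduced cohomology of its cone, and $\partial$ for the boundary map into this group. A bar denotes base change to an algebraic closure $\bar k$ of $k$.

\begin{proposition}\label{zeta}
Let $X$ and $Y$ be smooth integral varieties over $k$ and let $\alpha\in H^n(k)$ vanish in $k(Y)$. Suppose that $\alpha$ is the image of a class $\alpha'\in H^n_{et}(\Spec(k),X)$, and that $\bar\alpha'=\partial x$ with $x\in H^{n-1}_{et}(\bar X)=H^{n-1,n-1}(\bar X)$. Then for every $I$ there are classes $\zeta_I\in\Ch^{b(I)}(X\times Y)$ and $\rho_I\in\Ch^{b(I)}(\bar Y)$ such that
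$$\bar\zeta_I=Q_I(x)\times 1-1\times\rho_I.$$
\end{proposition}
\begin{proof}
Let ${\cal X}$ be the image of $X\amalg Y\to\Spec(k)$ in the category of Nisnevich sheaves. It is equivalent to the \v Cech simplicial scheme of $X\amalg Y$. Any scheme has at most one morphism to ${\cal X}$. The etale sheaf associated with ${\cal X}$ is the point, and so is $\bar{\cal X}$. In particular we may regard $\alpha'$ as an element of $H^n_{et}({\cal X},X)$.

Set ${\cal H}^n=R^n\epsilon_*\zz/p$. The second fact above gives an exact sequence
$$H^{n,n-1}({\cal X},X)\to H^n_{et}({\cal X},X)\to H^0({\cal X},X;{\cal H}^n).$$
The last group is contained in $H^0({\cal X},{\cal H}^n)\subset H^0(X\amalg Y,{\cal H}^n)$, and this is contained in $H^n(k(X))\times H^n(k(Y))$ by \cite{BO}. The class $\alpha$ vanishes in both function fields. Hence $\alpha'$ lifts to a class $\delta\in H^{n,n-1}({\cal X},X)$. Over $\bar k$ the maps
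$$\partial:H^{n-1,n-1}(\bar X)\to H^{n,n-1}(\bar{\cal X},\bar X),\qquad \partial:H^{n-1}_{et}(\bar X)\to H^n_{et}(\bar{\cal X},\bar X)$$
are bijective. Therefore $\bar\delta=\partial x$.

Write $b=b(I)$. The class $\mu_X=Q_I\delta$ has weight $n-1+\sum_{i\in I}(p^i-1)=b$ and degree $n+\sum_{i\in I}(2p^i-1)=2b+1$. Its image in $H^{2b+1,b}({\cal X})$ vanishes on $Y$, since $Y$ is smooth. Thus this image lifts to a class $\mu_Y\in H^{2b+1,b}({\cal X},Y)$. The pull-backs of $\mu_X$ and $\mu_Y$ to $H^{2b+1,b}({\cal X},X\times Y)$ have the same image in $H^{2b+1,b}({\cal X})$. Hence their difference is $\partial\zeta_I$ for some $\zeta_I\in H^{2b,b}(X\times Y)$.

Over $\bar k$ the map $\partial$ is bijective on $H^{2b,b}$ for each of $\bar X$, $\bar Y$ and $\bar X\times\bar Y$, because $b>0$. We have $\bar\mu_X=\pm\partial Q_I(x)$, and $\bar\mu_Y=\partial\rho_I$ for some $\rho_I$. Changing the signs of $\zeta_I$ and $\rho_I$ if necessary, we get the formula.
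\end{proof}

\subsection{Relations in the cohomology of the fiber}

\begin{theorem}\label{relation}
Let $a\in H^n(BG)$ and let $\alpha$ be its image in $H^n(k_G)$. Let $P$ be a homogeneous polynomial in the $Z_I$ of weight $D>\cd_p(\alpha)$. Then there is a relation
\begin{equation}\label{rel}
P(Q\iota)=\sum_\nu P_\nu(Q\iota)\cdot c_\nu|_K
\end{equation}
in $H^*(K)$, where $c_\nu\in H^{2j_\nu}(F(a))$ is of Chern type, $j_\nu>0$, and $P_\nu$ is homogeneous of weight $D-j_\nu$.
\end{theorem}
\begin{proof}
Write $k=k_G$ and $\tilde k=\tilde k_G$. Choose $i$ with $2^{i+1}>2D$, and choose $N>2D+2^{i+1}$. The homotopy groups of $F(a)$ are finite, so there is an $N$-connected map $Z\to F(a)$ from a finite simplicial complex. Factor it through $U(\CC)$ as in Lemma \ref{approx}. The map $U(\CC)\to BG$ defines an etale $G$-torsor $\tilde U\to U$. It is connected because $\pi_1(Z)=G$. Let $\tilde Z$ be the $G$-cover of $Z$. We obtain maps
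$$\tilde Z\to\tilde U(\CC)\to K$$
whose composition is $N$-connected. Let $x\in H^{n-1}(\tilde U(\CC))$ be the pull-back of $\iota$.

Set $X=(\tilde U\times\Spec(\tilde k))/G$. It is a smooth variety over $k$ with $\bar X=\tilde U_{\bar k}$. We identify $H^*_{et}(\bar X)$ with $H^*(\tilde U(\CC))$. The canonical null-homotopy of $a$ on $F(a)$ defines a class in $H^n(BG,F(a))$ which lifts $a$ and restricts to $\pm\partial\iota$ in $H^n(pt,K)$. Its pull-back to $H^n(BG,U(\CC))$ is a class in the $G$-equivariant cohomology of the morphism $\tilde U\to\Spec(\CC)$. Regard it as an etale class and pull it back to the $G$-equivariant morphism $\tilde U\times\Spec(\tilde k)\to\Spec(\tilde k)$. We get a class $\alpha'\in H^n_{et}(\Spec(k),X)$ which lifts $\alpha$ and satisfies $\bar\alpha'=\pm\partial x$. In particular $\alpha$ vanishes in $F=k(X)$.

Apply Definition \ref{cddef} to $F$. The field $F_0$ is finitely generated over $k$. Let $Y$ be a smooth projective model of it. Then $\alpha_{k(Y)}=0$, $\dim Y<D$, and $Y_F$ has a closed point of degree prime to $p$. A multiple of the closure of this point is a class
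$$\gamma\in\Ch^{\dim Y}(X\times Y)\qquad\mbox{with}\qquad pr_{X*}(\gamma)=1.$$
Let $\zeta_I$ be the classes of Proposition \ref{zeta}. After multiplying them by units of $\FF_p$ we have $\bar\zeta_I=\xi_I\times 1-1\times\rho_I$, where the cycle class of $\xi_I\in\Ch(\bar X)$ is the topological class $Q_Ix$.

Since $D>\dim Y$, we have $P(\xi-\bar\zeta)=P(\rho)=0$. Write
$$P(Z-Z')=P(Z)-\sum_\nu P_\nu(Z)P'_\nu(Z'),$$
with $P'_\nu$ homogeneous of weight $j_\nu>0$, and set $c_\nu=pr_{X*}(\gamma\cdot P'_\nu(\zeta))\in\Ch^{j_\nu}(X)$. The projection formula gives
\begin{equation}\label{chowrel}
P(\xi)=\sum_\nu P_\nu(\xi)\,\bar c_\nu\qquad\mbox{in }\Ch(\bar X).
\end{equation}

The variety $X$ is the generic fiber of $(\tilde U\times{\bf A}^r)/G\to{\bf A}^r/G$, and $(\tilde U\times{\bf A}^r)/G$ is a vector bundle over $U$. Hence $\Ch(U)\to\Ch(X)$ is surjective. Lift $c_\nu$ to $\Ch(U)$ and restrict its cycle class to $Z$. Since $2j_\nu<N$, the result extends uniquely to a class on $F(a)$, which we again call $c_\nu$. By (\ref{chowrel}) the relation (\ref{rel}) holds on $\tilde Z$. Since $2D<N$, it holds on $K$.

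It remains to check that $c_\nu$ is of Chern type when $p=2$. The operation $Q_i$ kills cycle classes on $U$, by the first and third facts above. The degree of $Q_ic_\nu$ is less than $N$, so $Q_ic_\nu=0$ on $F(a)$. Let $f\in H^*(BA)=\FF_2[u_1,u_2,\dots]$ be a pull-back of $c_\nu$. Then
$$0=Q_if=\sum_l u_l^{2^{i+1}}\,\partial f/\partial u_l.$$
Since $\deg f<2^{i+1}$, different summands have no monomial in common. Hence all partial derivatives of $f$ vanish, and $f$ is a square.
\end{proof}

\section{Monodromy and non-vanishing}\label{sec2}

\subsection{Sums over a finite vector space}

Let $T$ be an $\FF_p$-vector space of dimension $t$ and $L$ a field of characteristic $p$. A {\em weighted family} is a family ${\cal L}$ of $\FF_p$-linear maps $T\to L$, each with a positive integer weight, such that:
\begin{enumerate}
\item ${\cal L}$ spans $\Hom(T,L)$ over $L$;
\item the $p$-th power of a member of weight $w$ is a member of weight $pw$.
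\end{enumerate}
We say that a function $T\to L$ has {\em weight at most $w$} if it is an $L$-linear combination of products of members of ${\cal L}$ of total weight at most $w$. Constants have weight $0$. A basis $\lambda_1,\dots,\lambda_t$ of $\Hom(T,L)$ chosen from ${\cal L}$ is {\em adapted} if every member of ${\cal L}$ of weight $w$ is an $L$-linear combination of the $\lambda_i$ of weight at most $w$.

\begin{lemma}\label{sums}
Let $\lambda_1,\dots,\lambda_t$ be an adapted basis with weights $w_1,\dots,w_t$. Then one has:
\begin{enumerate}
\item if $f$ has weight less than $(p-1)\sum w_i$, then $\sum_{\tau\in T}f(\tau)=0$;
\item $\sum_{\tau\in T}\prod_i\lambda_i(\tau)^{p-1}\ne 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A product of members of ${\cal L}$ is a combination of monomials in the $\lambda_i$ of no greater weight. If a monomial is divisible by $\lambda_i^p$, express $\lambda_i^p$ in the basis. This does not raise the weight, and it lowers the number of factors. Hence a function of weight at most $w$ is a combination of monomials $\prod\lambda_i^{e_i}$ of weight at most $w$ with all $e_i\le p-1$.

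Unless all $e_i$ equal $p-1$, such a monomial is a polynomial of degree less than $(p-1)t$ in the coordinates of $T$, and its sum over $T$ is zero. This proves the first assertion.

The coordinates of $T$ are combinations of the $\lambda_i$. Therefore every function on $T$ is a combination of the monomials above. Some function has a non-zero sum, and the second assertion follows.
\end{proof}

\subsection{Monodromy of null-homotopies}

Let $a\in H^n(BG)$ be a polynomial in classes of degree one, and let $E\subset G$ be a subgroup with $a|_E=0$. For $g\in G$ let $\partial_g$ be the graded derivation of the subalgebra generated by $H^1(BG)$ such that $\partial_gu=u(g)$. Set
$$T_a=\{(\partial_ga)|_E\,:\,g\in G\}\subset H^{n-1}(BE).$$
This is a subspace. Choose a lift $\sigma:BE\to F(a)$. The action of $K$ on $F(a)$ defines a map $h:BE\times K\to F(a)$. For $\tau\in H^{n-1}(BE)$ we write $\sigma+\tau$ for the lift $h\circ(Id,\tau)$.

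\begin{lemma}\label{monodromy}
For $\tau\in T_a$ the maps $\sigma$ and $\sigma+\tau$ from $BE$ to $F(a)$ are freely homotopic.
\end{lemma}
\begin{proof}
The homomorphism $E\times\zz\to G$ given by $(e,m)\mapsto e+mg$ defines a map $\phi:BE\times S^1\to BG$. Let $\eta$ be the generator of $H^1(S^1)$. For $u\in H^1(BG)$ we have $\phi^*u=u|_E+u(g)\eta$. Therefore $\phi^*a=\pm(\partial_ga)|_E\times\eta$.

Regard $\phi$ as a homotopy from $BE\to BG$ to itself, and lift it to $F(a)$ starting at $\sigma$. The lifted homotopy ends at $\sigma+\tau'$ for some $\tau'$. The obstruction to lifting $\phi$ on $BE\times S^1$ is then $\pm\tau'\times\eta$. This obstruction is $\phi^*a$, so $\tau'=\pm(\partial_ga)|_E$, with a sign which does not depend on $g$. The lemma follows.
\end{proof}

We now define a weighted family on $T_a$. Let $S_E$ be the symmetric algebra of $E^*$. Define linear maps $z_I:\Lambda^{n-1}E^*\to S_E$ by
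\begin{equation}\label{zdef}
z_I(u_1\wedge\dots\wedge u_{n-1})=\det\big(u_l^{p^i}\big)_{i\in I,\ 1\le l\le n-1}.
\end{equation}
For a basis $u_1,\dots,u_e$ of $E^*$, the Moore matrix $(u_l^{p^i})_{0\le i<e}$ is non-singular, and so are its exterior powers. Hence the $z_I$ span $\Hom(\Lambda^{n-1}E^*,\mathrm{Frac}(S_E))$. Also $z_I^p=z_{I+1}$, where $I+1$ is the translate of $I$.

{\em Odd $p$.} The quotient of $H^*(BE)$ by the ideal generated by $H^1(BE)$ is the polynomial ring on the classes $\beta u$, $u\in E^*$. We identify it with $S_E$ and let $L$ be its field of fractions. We have $T_a\subset\Lambda^{n-1}E^*$. Let ${\cal L}$ consist of the restrictions of the $z_I$, with weights $b(I)$.

The reduced powers $P^i$ with $i>0$ kill $\Lambda^{n-1}E^*$. The $Q_i$ are derivations with $Q_iu=(\beta u)^{p^i}$ and $Q_i\beta u=0$. Consequently an element of the Milnor basis \cite{Mil} induces the zero map $\Lambda^{n-1}E^*\to S_E$, unless it is one of the $Q_I$, in which case it induces $\pm z_I$. The algebra $H^*(K)$ is generated by Steenrod operations on $\iota$ (see \cite{Car}). Thus, for $f\in H^j(K)$, the function $\tau\mapsto f(\tau)\in L$ has weight at most $j/2$.

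{\em The prime $2$.} Here $H^*(BE)=S_E$, and $L$ is its field of fractions. Let $M\subset H^*(K)$ be the submodule over the Steenrod algebra generated by $\iota$. Let ${\cal L}$ consist of the maps $\tau\mapsto y(\tau)^2$, where $y\in M$ is homogeneous, with weight $\deg y$. The second condition on a weighted family holds because $y^2\in M$. The first holds because the maps $\tau\mapsto\tau^{2^i}$ with $i\ge 1$ belong to ${\cal L}$, and they span $\Hom(T_a,L)$ by the non-singularity of Moore matrices. By Lemma \ref{alternating} we have $Q_I\iota=y_I^2$ with $y_I\in M$ of degree $b(I)$.

In both cases, therefore, the function $\tau\mapsto Q_I\tau\in L$ is, up to sign, a member of ${\cal L}$ of weight $b(I)$. We denote this member by $\lambda_I$.

\begin{proposition}\label{drop}
Let $c\in H^{2j}(F(a))$ be of Chern type, with $j>0$. Then the function $T_a\to L$ given by $\tau\mapsto(c|_K)(\tau)$ has weight less than $j$.
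\end{proposition}
\begin{proof}
Write
$$h^*c=1\otimes c|_K+\sum_\mu e_\mu\otimes f_\mu,$$
where the $e_\mu$ are distinct monomials of positive degree in the standard generators of $H^*(BE)$. Then $\deg f_\mu<2j$. By Lemma \ref{monodromy}, for $\tau\in T_a$ we have
$$(c|_K)(\tau)=\sigma^*c-\sum_\mu e_\mu f_\mu(\tau).$$
The first term is constant. For odd $p$ the other terms have weight less than $j$, as was shown above.

Let $p=2$. For any $A$ and any $x\in H^{n-1}(BA)$, the class $(Id\times x)^*h^*c$ is a square in $H^*(BE\times BA)$. Hence each $f_\mu(x)$ is a square, possibly zero. By Lemma \ref{squares}, $f_\mu$ is a square in $H^*(K)$. Since $M$ generates $H^*(K)$, the function $\tau\mapsto f_\mu(\tau)$ has weight at most $\deg(f_\mu)/2<j$.
\end{proof}

\begin{cor}\label{nonvanishing}
Let $J$ be a finite set of indices $I$. Assume that, for each $I\in J$, the map $\lambda_I$ is not in the $L$-span of the members of ${\cal L}$ of weight less than $b(I)$. Then $P=\prod_{I\in J}Z_I^{p-1}$ satisfies no relation of the form (\ref{rel}).
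\end{cor}
\begin{proof}
The weights $b(I)$ are distinct, so the $\lambda_I$ with $I\in J$ are part of an adapted basis. Let $\Pi$ be the product of the $(p-1)$-st powers of the remaining members of this basis. Evaluate (\ref{rel}) at $\tau\in T_a$, multiply by $\Pi(\tau)$ and sum over $\tau$. The left hand side gives a non-zero element by Lemma \ref{sums}(2). The right hand side gives zero by Proposition \ref{drop} and Lemma \ref{sums}(1).
\end{proof}

\section{Canonical dimension and quadratic forms}\label{sec3}

\subsection{The main theorem}

An element $\omega\in\Lambda^nG^*$ defines a class $\alpha_\omega\in H^n(k_G)$. Let $E\subset G$ be a subspace on which the alternating form $\omega$ vanishes, and set
$$T=\{\omega(g,-,\dots,-)|_E\,:\,g\in G\}\subset\Lambda^{n-1}E^*.$$
Let $J(T)$ be the set of those $I$ for which $z_I|_T$ is not a linear combination, over $\mathrm{Frac}(S_E)$, of the $z_{I'}|_T$ with $b(I')<b(I)$. The maps $z_I|_T$ with $I\in J(T)$ form a basis of $\Hom(T,\mathrm{Frac}(S_E))$. In particular $J(T)$ has $\dim T$ elements.

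\begin{theorem}\label{main}
For every $\omega$ and $E$ as above one has
$$\cd_p(\alpha_\omega)\ \ge\ (p-1)\sum_{I\in J(T)}b(I).$$
\end{theorem}
\begin{proof}
We may assume that $T\ne 0$. Let $p$ be odd. Take $a=\omega\in\Lambda^nG^*\subset H^n(BG)$. Then $T_a=T$, and $J=J(T)$ satisfies the hypothesis of Corollary \ref{nonvanishing}. By Theorem \ref{relation}, the weight of $\prod_{I\in J}Z_I^{p-1}$ is at most $\cd_p(\alpha_\omega)$, as required.

Let $p=2$. Now ${\cal L}$ has members other than the $\lambda_I$, and we enlarge $G$ in order to make them irrelevant. Choose a basis of $G^*$ such that $E$ is defined by the vanishing of a part of the basis. Let $a_0\in H^n(BG)$ be the sum of square-free monomials in this basis which corresponds to $\omega$. Then $a_0|_E=0$, and the image of $a_0$ in $H^n(k_G)$ is $\alpha_\omega$. The space $T_{a_0}$ consists of the square-free polynomials which correspond to the elements of $T$. Under this identification $\lambda_I=z_I^2$ on $T_{a_0}$.

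Let $B$ be the largest $b(I)$ with $I\in J(T)$. Let $m_1,\dots,m_N\in M$ be the elements of Lemma \ref{alternating} for this $B$. Let $G'=G\times(\zz/2)^{(n-1)N}$, with new coordinates $u_{l,1},\dots,u_{l,n-2},v_l$ for $1\le l\le N$. Set
$$w_l=u_{l,1}^2u_{l,2}\cdots u_{l,n-2},\qquad a=a_0+\sum_l w_lv_l.$$
Let $E'\subset G'$ be the product of $E$ and the subspace $v_1=\dots=v_N=0$. Then $a|_{E'}=0$, and with respect to $E'$ we have
$$T_a=T_{a_0}\oplus\langle w_1,\dots,w_N\rangle.$$
Squares of classes of degree one vanish in $H^*(k_{G'})$. Hence the image of $a$ in $H^n(k_{G'})$ is the restriction of $\alpha_\omega$.

We check the hypothesis of Corollary \ref{nonvanishing} for $a$, $E'$ and $J(T)$. If it failed for some $I$, then by Lemma \ref{alternating} there would be an identity
$$\lambda_I=\sum_{b(I')<b(I)}r_{I'}\lambda_{I'}+\sum_{i=1}^Nr_i\,m_i(-)^2$$
on $T_a$, with coefficients in $L$. All the maps $\lambda_{I'}$ and $\lambda_I$ vanish on the $w_l$. The matrix $(m_i(w_l))$ is non-singular by Lemmas \ref{alternating} and \ref{det}, and so is the matrix of squares. Hence all $r_i$ are zero. Restricting to $T_{a_0}$, we see that adjoining $z_I^2$ to the $z_{I'}^2$ with $b(I')<b(I)$ does not raise their rank on $T$. Squaring all the entries of a matrix preserves its rank, so this contradicts $I\in J(T)$.

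Corollary \ref{nonvanishing} and Theorem \ref{relation} now give the bound over $k_{G'}$. Lemma \ref{basechange} gives it over $k_G$.
\end{proof}

\subsection{Two families of classes}

In this section $k$ is the rational function field over $\CC$ in the variables which occur in the class. We use the same letters for the corresponding elements of $G^*$.

\begin{cor}\label{star}
Let $s,m\ge 1$ and $\alpha=(a_1,\dots,a_s)\cup\sum_{i=1}^m(x_i,y_i)$. Then
$$\cd_p(\alpha)\ \ge\ p^s(p^m-1)+m(p^s-1).$$
\end{cor}
\begin{proof}
Let $E$ be the subspace $y_1=\dots=y_m=0$. Then $T$ consists of the elements $a_1\wedge\dots\wedge a_s\wedge x$ with $x\in\langle x_1,\dots,x_m\rangle$. By (\ref{zdef}), the value of $z_I$ on such an element is an additive polynomial in $x$ of degree at most $p^{\max I}$, which vanishes at $a_1,\dots,a_s$. For $e\ge s-1$, the additive polynomials of degree at most $p^e$ which vanish at these elements form a space of dimension $e+1-s$. Hence $J(T)$ contains at most $e+1-s$ sets $I$ with $\max I\le e$.

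Order the $m$ elements of $J(T)$ by their maxima. The $i$-th one has maximum at least $s+i-1$, and it has $s$ further elements. It therefore satisfies
$$b(I)\ge p^{s+i-1}+(1+p+\dots+p^{s-1}).$$
Sum over $i$ and apply Theorem \ref{main}.
\end{proof}

\begin{cor}\label{two}
Let $n=s+l\ge 3$ with $s\ge 0$ and $l\ge 1$, and let
$$\alpha=(a_1,\dots,a_s,x_1,\dots,x_l)-(a_1,\dots,a_s,y_1,\dots,y_l).$$
Then $\cd_p(\alpha)\ge l(p^n-1)-(p^n-p^s)$.
\end{cor}
\begin{proof}
Let $E$ be the subspace $x_1=y_1,\dots,x_l=y_l$. Then $T$ is the product of $a_1\wedge\dots\wedge a_s$ and $\Lambda^{l-1}\langle x_1,\dots,x_l\rangle$, so it has dimension $l$. The $l$ smallest values of $b(I)$ are $(p^n-1)/(p-1)-p^i$ for $s\le i\le n-1$. The bound follows from Theorem \ref{main}.
\end{proof}

For $l=1$ this is the value $p^{n-1}-1$ of \cite{KM}, and for $s=0$ it is (\ref{intro1}). The classical theory of Pfister forms shows that the bound is sharp at the prime $2$. From now on we use the Milnor conjecture \cite{OVV}: the maps $e_n:I^n(F)/I^{n+1}(F)\to H^n(F,\zz/2)$ which take $\pf{a_1,\dots,a_n}$ to $(a_1,\dots,a_n)$ form an isomorphism of graded rings. For the elementary facts on quadratic forms we refer to \cite{EKM}.

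\begin{proposition}\label{sharp}
For $p=2$ the inequality of Corollary \ref{two} is an equality.
\end{proposition}
\begin{proof}
Let $\pi_1=\pf{c_1,\dots,c_n}$ and $\pi_2$ be the Pfister forms of the two symbols, and let $F$ split $\alpha$. Then $\pi_1\cong\pi_2$ over $F$. Set $\theta_i=\pf{c_1,\dots,c_i}$. We construct fields $k=F_s\subset\dots\subset F_n\subset F$ such that $\pi_2\cong\theta_i\otimes\psi_i$ over $F_i$ for a Pfister form $\psi_i$.

Let $\psi_i'$ be the pure part of $\psi_i$. By Witt cancellation, $\theta_i\otimes\psi_i'$ represents $-c_{i+1}$ over $F$. Let $F_{i+1}$ be generated over $F_i$ by the coordinates of a vector with this value. Over $F_{i+1}$ the Pfister form $\theta_{i+1}$ is a factor of $\pi_2$, by the Elman--Lam extension of the pure subform theorem (see \cite[Section 6]{EKM}). The transcendence degree of $F_{i+1}/F_i$ is at most $2^n-2^i-1$. The field $F_n$ splits $\alpha$, and
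$$\sum_{i=s}^{n-1}(2^n-2^i-1)=l(2^n-1)-(2^n-2^s).$$
\end{proof}

\subsection{Application to division by Pfister forms}

We write $\sim$ for Witt equivalence. We begin with the elementary positive case.

\begin{proposition}\label{easy}
Let $F$ be any field of characteristic not $2$, let $\pi$ be an $s$-fold Pfister form, and let $j\in\{1,2\}$. If $\varphi\in I^{s+j}(F)$ is anisotropic and divisible by $\pi$, then $\varphi\cong\pi\otimes q$ with $q\in I^j(F)$.
\end{proposition}
\begin{proof}
We may assume that $\varphi=\pi\otimes q$ is non-zero, so that $\pi$ is anisotropic. If $\dim q$ were odd we would have $\pi\in I^{s+1}(F)$, contrary to the Arason--Pfister theorem. This settles $j=1$.

Let $j=2$ and let $d$ be the signed discriminant of $q$. Then $\pi\otimes\pf{d}$ lies in $I^{s+2}(F)$, so it is hyperbolic and $d\pi\cong\pi$. Multiply one diagonal entry of $q$ by $d$. This does not change $\pi\otimes q$, and the new form lies in $I^2(F)$.
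\end{proof}

\begin{theorem}\label{division}
Let $s\ge 1$ and $j\ge 3$. There exist a field $F\supset\CC$, an $s$-fold Pfister form $\pi$ over $F$, and an anisotropic form $\varphi\in I^{s+j}(F)$ divisible by $\pi$, such that every $q\in I^j(F)$ with $\pi\otimes q\sim\varphi$ satisfies
$$\dim q\ \ge\ 2^{-s}\dim\varphi+2^{j-2}s.$$
In particular $\varphi$ is not isometric to $\pi\otimes q$ for any $q\in I^j(F)$. Moreover:
\begin{enumerate}
\item for $j=3$ the inequality also holds over every extension of $F$ of odd degree;
\item for $s=1$ and $j=3$ one can take $\dim\varphi\le 36$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $j=3$. Let $k$ and $\alpha$ be as in Corollary \ref{star}, with $p=2$ and with $m$ to be chosen later. Set $\pi=\pf{a_1,\dots,a_s}$. There is a form $q_0\in I^2(k)$ of dimension $2m+2$ with $e_2(q_0)=\sum(x_i,y_i)$. To construct it, add the forms $\pf{x_i,y_i}$ one at a time, and scale each one after the first so that a hyperbolic plane splits off. Then $e_{s+2}(\pi\otimes q_0)=\alpha$. Set $N=2m+2s$, and consider the following statement.

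\begin{quote}
$(*)$ For every field $F\supset k$ which splits $\alpha$, there are an extension $F'/F$ of odd degree and a form $q\in I^3(F')$ with $\dim q\le N$ and $\pi\otimes q\sim\pi\otimes q_0$.
\end{quote}

Assume $(*)$. After adding hyperbolic planes we have $\dim q=N$. Then $\pi\otimes q$ is isometric to the product of $\pi$ with the sum of $q_0$ and $s-1$ hyperbolic planes. Let $F_1\subset F'$ be generated over $k$ by the entries of a diagonalization of $q$, a square root of its discriminant, and the entries of a matrix of this isometry. Then $\mathrm{trdeg}_kF_1\le N+4^sN^2$. Over $F_1$ we have a form $q_1\in I^2(F_1)$ which becomes $q$ over $F'$, and
\begin{equation}\label{alphaF1}
\alpha_{F_1}=(a_1,\dots,a_s)\cup e_2(q_1).
\end{equation}
The class $e_2(q_1)$ is represented by a component of the even Clifford algebra of $q_1$. This is a central simple algebra of degree $2^{N/2-1}=2^{m+s-1}$, and it is split by $F'$. Let $F_0\subset F'$ be the field of definition of an $F'$-point of its Severi--Brauer variety. By (\ref{alphaF1}) the field $F_0$ splits $\alpha$. Thus $(*)$ implies
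$$\cd_2(\alpha)\le 2^{m+s-1}-1+N+4^sN^2.$$
On the other hand, Corollary \ref{star} gives $\cd_2(\alpha)\ge 2^{m+s}-2^s$. Hence $(*)$ is false for large $m$.

Let $F$ be a splitting field for which $(*)$ fails, and let $\varphi$ be the anisotropic part of $(\pi\otimes q_0)_F$. It is divisible by $\pi$, and it lies in $I^{s+3}(F)$ because $\alpha_F=0$. Its dimension is at most $2^s(2m+2)$. Let $F'/F$ have odd degree, and let $q\in I^3(F')$ satisfy $\pi\otimes q\sim\varphi$. Then $\dim q$ is even and greater than $N$, so
$$\dim q\ge 2m+2s+2\ge 2^{-s}\dim\varphi+2s.$$
This proves the theorem for $j=3$, together with assertion (1).

To prove (2) we show that $(*)$ is false for $s=1$ and $m=8$, so that $N=18$. Assume $(*)$ and write $a=a_1$. If $a$ is a square in $F'$, then $\alpha$ is split by the subfield $k(\sqrt a)$. Suppose that it is not. Let $H$ be the hermitian form over $k(\sqrt a)/k$ obtained from $q_0$ by extension of scalars. By Jacobson's theorem, hermitian forms over a quadratic extension are isometric when their underlying quadratic forms are (see \cite[Chapter 10]{Sch}). Hence $F'(\sqrt a)^{18}$ has an $F'$-subspace $V$ of dimension $18$ on which $H$ takes values in $F'$ and restricts to $q$.

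The subspace $V$ is Lagrangian for the symplectic form $(H-\bar H)/\sqrt a$, which is defined over $k$. The Lagrangian Grassmannian has dimension $18\cdot 19/2=171$. Let $F_1\subset F'$ be the field of definition of $V$, let $q_1$ be the restriction of $H$ to the corresponding $F_1$-subspace, and enlarge $F_1$ by a square root of the discriminant of $q_1$. Since $q_1$ is non-degenerate, a basis of this subspace is a basis of $F_1(\sqrt a)^{18}$ over $F_1(\sqrt a)$. Therefore $\pi\otimes q_1\cong\pi\otimes q_0$ over $F_1$, and (\ref{alphaF1}) holds. As before we obtain
$$\cd_2(\alpha)\le 171+255=426.$$
This contradicts the bound $\cd_2(\alpha)\ge 2\cdot 255+8=518$ of Corollary \ref{star}.

It remains to pass from $j$ to $j+1$. Let $(F,\pi,\varphi)$ be an example for $j$. The form $\varphi\otimes\pf{t}$ over $F((t))$ is anisotropic, is divisible by $\pi$, and lies in $I^{s+j+1}$. Suppose that $\pi\otimes q\sim\varphi\otimes\pf{t}$ with $q\in I^{j+1}(F((t)))$. Write $q=q'\perp(-t)q''$ with $q'$ and $q''$ defined over $F$. The residue forms $q'$ and $q''$ lie in $I^j(F)$, and $\pi\otimes q'\sim\varphi\sim\pi\otimes q''$ by Springer's theorem. Applying the inequality to both of them, we get
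$$\dim q\ge 2^{-s}\dim(\varphi\otimes\pf{t})+2^{j-1}s.$$
\end{proof}

The same count bounds essential dimension. Let $I^n_N$ be the functor which takes a field $F\supset\CC$ to the set of isometry classes of $N$-dimensional forms in $I^n(F)$. For $n=3$ an exponential lower bound was proved in \cite{BRV}.

\begin{cor}
Let $s,m\ge 1$ and $N=2^s(2m+2)$. The essential $2$-dimension of $I^{s+3}_N$ is at least
$$2^s(2^m-1)+m(2^s-1)-N(N-1)/2.$$
\end{cor}
\begin{proof}
Let $e$ be this essential $2$-dimension, and keep the notation of the previous proof. Let $F$ split $\alpha$. Over an extension $F'$ of odd degree, $\pi\otimes q_0$ is isometric to a form in $I^{s+3}(F_1)$, where $F_1\subset F'$ has transcendence degree at most $e$ over $\CC$. The isometry is a point of a variety of dimension $N(N-1)/2$ over $kF_1$, and its field of definition splits $\alpha$. Hence $\cd_2(\alpha)\le e+N(N-1)/2$, and we apply Corollary \ref{star}.
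\end{proof}

\begin{remark}\rm
The proof of Theorem \ref{division} does not write down the field $F$. We do not know the least dimension of a counterexample.
\end{remark}

\section{Appendix}

\subsection{The mod 2 cohomology of $K(\zz/2,n-1)$}

Let $p=2$, and let $M\subset H^*(K)$ be the submodule over the Steenrod algebra generated by $\iota$. We use two classical facts (see \cite{Ser} and \cite[Chapter 1]{Schw}).
\begin{enumerate}
\item The map $y\mapsto y(u_1\cdots u_{n-1})$ identifies $M$ with the space of symmetric polynomials in $u_1,\dots,u_{n-1}$ which are sums of monomials $u_1^{2^{e_1}}\cdots u_{n-1}^{2^{e_{n-1}}}$.
\item The squares of elements of $M$ form a subspace of $M$. The algebra $H^*(K)$ is the polynomial algebra on a homogeneous basis of any graded complement of this subspace.
\end{enumerate}
Under the first identification, the squares of elements of $M$ are exactly the polynomials in $M$ all of whose exponents are even.

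\begin{lemma}\label{det}
Let $g_1,\dots,g_N$ be linearly independent polynomials over $\FF_2$. For $1\le l\le N$ let $g_i^{(l)}$ be copies of them in $N$ disjoint sets of variables. Then $\det(g_i^{(l)})\ne 0$.
\end{lemma}
\begin{proof}
The $N!$ terms of the determinant are distinct tensor products of the $g_i$, so they are linearly independent.
\end{proof}

\begin{lemma}\label{alternating}
Let $y_I\in M$ correspond to $\det(u_l^{2^i})_{i\in I,\,1\le l\le n-1}$, and let $w=u_1^2u_2\cdots u_{n-2}$. Then $Q_I\iota=y_I^2$ and $y_I(w)=0$. For every $B$ there are homogeneous elements $m_1,\dots,m_N\in M$ such that:
\begin{enumerate}
\item together with the $y_I$ with $b(I)\le B$, they form a basis of the part of $M$ of degree at most $B$;
\item the polynomials $m_1(w),\dots,m_N(w)$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The $Q_i$ are derivations with $Q_iu=u^{2^{i+1}}$. Hence $Q_I\iota$ and $y_I^2$ have the same value on $u_1\cdots u_{n-1}$, and so they are equal.

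The monomial symmetric polynomials form a basis of $M$. The $y_I$ are those with distinct exponents. Let the $m_i$ be those of degree at most $B$ with a repeated exponent. The value $y(w)$ is obtained from the polynomial of $y$ by identifying the first two variables. Under this substitution the monomials with $e_1\ne e_2$ cancel in pairs, and the monomials with $e_1=e_2$ remain distinct. Each $m_i$ contains a monomial with $e_1=e_2$, and no $y_I$ does. The assertions follow.
\end{proof}

\begin{lemma}\label{squares}
Let $f\in H^*(K)$. Assume that $f(x)$ is a square for every finite elementary abelian $2$-group $A$ and every $x\in H^{n-1}(BA)$. Then $f$ is a square.
\end{lemma}
\begin{proof}
Write $f=\Phi(g_1,\dots,g_N)$, where $\Phi$ is a polynomial and the $g_i\in M$ are among the generators of the second fact. Regard the $g_i$ as symmetric polynomials. A symmetric polynomial killed by $\partial/\partial u_1$ has only even exponents. Therefore the $\partial g_i/\partial u_1$ are linearly independent.

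Take $x=\sum_{l=1}^Nu_{l,1}\cdots u_{l,n-1}$ with independent variables. Then $g_i(x)=\sum_lg_i^{(l)}$, and by Lemma \ref{det} the matrix $(\partial g_i(x)/\partial u_{l,1})$ is non-singular. In particular the $g_i(x)$ are algebraically independent. All partial derivatives of $f(x)$ vanish, so the chain rule shows that all partial derivatives of $\Phi$ vanish. Hence $\Phi$ is a square.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} B.~Antieau and B.~Williams. The period-index problem for twisted topological $K$-theory. {\em Geom. Topol.} 18 (2014).

\bibitem{AE} J.~K.~Arason and R.~Elman. Powers of the fundamental ideal in the Witt ring. {\em J. Algebra} 239 (2001).

\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch. Analytic cycles on complex manifolds. {\em Topology} 1 (1962).

\bibitem{BR} G.~Berhuy and Z.~Reichstein. On the notion of canonical dimension for algebraic groups. {\em Adv. Math.} 198 (2005).

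\bibitem{BO} S.~Bloch and A.~Ogus. Gersten's conjecture and the homology of schemes. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 7 (1974).

\bibitem{BRV} P.~Brosnan, Z.~Reichstein and A.~Vistoli. Essential dimension, spinor groups, and quadratic forms. {\em Ann. of Math.} 171 (2010).

\bibitem{Car} H.~Cartan. {\em Alg\`ebres d'Eilenberg-MacLane et homotopie.} S\'eminaire Henri Cartan 7 (1954/55).

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev. {\em The algebraic and geometric theory of quadratic forms.} AMS Colloquium Publications 56, 2008.

\bibitem{Gab} O.~Gabber. Affine analog of the proper base change theorem. {\em Israel J. Math.} 87 (1994).

\bibitem{HOR} N.~Huang, D.~Ofek and Z.~Reichstein. Quadratic forms and Reed--Muller codes. arXiv:2611.39314.

\bibitem{Kar} N.~Karpenko. On anisotropy of orthogonal involutions. {\em J. Ramanujan Math. Soc.} 15 (2000).

\bibitem{KM} N.~Karpenko and A.~Merkurjev. On standard norm varieties. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).

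\bibitem{Kra} D.~Krashen. Period and index, symbol lengths, and generic splittings in Galois cohomology. {\em Bull. Lond. Math. Soc.} 48 (2016).

\bibitem{Mil} J.~Milnor. The Steenrod algebra and its dual. {\em Ann. of Math.} 67 (1958).

\bibitem{OR} D.~Ofek and Z.~Reichstein. Essential dimension of cohomology classes via valuation theory. arXiv:2401.08532.

\bibitem{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky. An exact sequence for $K^M_*/2$ with applications to quadratic forms. {\em Ann. of Math.} 165 (2007).

\bibitem{Ros} M.~Rost. On the basic correspondence of a splitting variety. Preprint, 2006.

\bibitem{Sch} W.~Scharlau. {\em Quadratic and Hermitian forms.} Springer, 1985.

\bibitem{Schw} L.~Schwartz. {\em Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture.} University of Chicago Press, 1994.

\bibitem{Ser} J.-P.~Serre. Cohomologie modulo 2 des complexes d'Eilenberg-MacLane. {\em Comment. Math. Helv.} 27 (1953).

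\bibitem{Vis} A.~Vishik. On the Chow groups of quadratic Grassmannians. {\em Doc. Math.} 10 (2005).

\bibitem{V1} V.~Voevodsky. Reduced power operations in motivic cohomology. {\em Publ. Math. IH\'ES} 98 (2003).

\bibitem{V2} V.~Voevodsky. Motivic Eilenberg-MacLane spaces. {\em Publ. Math. IH\'ES} 112 (2010).

\bibitem{V3} V.~Voevodsky. On motivic cohomology with $\zz/l$-coefficients. {\em Ann. of Math.} 174 (2011).

\end{thebibliography}
\end{document}
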